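\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{THEOREM}
\newtheorem{coro}[theo]{COROLLARY}
\newtheorem{lem}{LEMMA}[section]
\newtheorem{pro}[lem]{PROPOSITION}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title{\textbf{A short proof of a power bound on the blow-up rate
for the superconformal semilinear wave equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the focusing wave equation with a superconformal, Sobolev
subcritical power. Hamza and Zaag improved the known upper bounds near a
non-characteristic blow-up point by any power of $|\log(T-t)|$. We give a
short proof of their theorem, based on one multiplier identity in the
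original variables. The proof yields more: the gain is a positive power of
$T-t$, and it holds at every time for the full local energy norm.
\end{abstract}

\section{Introduction}

\subsection{Motivation of the problem}

We are concerned with finite time blow-up for real-valued solutions of
\begin{equation}\label{gen}
\partial_t^2u=\Delta u+|u|^{p-1}u,\qquad
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1_{loc}(\R^N)\times L^2_{loc}(\R^N),
\end{equation}
where $N\ge2$ and the power lies between the conformal and the Sobolev
exponents:
\begin{equation}\label{range}
p_c=1+\frac4{N-1}<p<p_S=1+\frac4{N-2}\qquad(p_S=\infty\text{ if }N=2).
\end{equation}

A blow-up solution lives on a set $\{0\le t<T(x)\}$, where $T$ is
$1$-Lipschitz (see Alinhac \cite{Al}). We fix $x_0\in\R^N$ and write
$T_*=T(x_0)$. The point $x_0$ is called non-characteristic when $u$ is defined
on $\{t_0\le t<T_*-\delta_0|x-x_0|\}$ for some $\delta_0\in(0,1)$ and
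$t_0\in[0,T_*)$. In that case, there is $\delta\in(0,1)$ such that
\begin{equation}\label{cone}
u\text{ is defined on }\{0\le t<T_*-\delta|x-x_0|\}.
\end{equation}
Indeed, with $r_0=(T_*-t_0)/\delta_0$, the Lipschitz bound gives
\[
T(x)\ge T_*-|x-x_0|+(1-\delta_0)\min(r_0,|x-x_0|),
\]
so that any $\delta$ close enough to $1$ will do.

\medskip

For $1<p\le p_c$, Merle and Zaag \cite{MZ1,MZ2,MZ3} showed that the local
energy norm grows at the rate of the ODE $u''=u^p$ near a non-characteristic
point. In the range \eqref{range}, the ODE blow-up is known to be stable (see
Donninger and Sch\"orkhuber \cite{DS} for $N=3$), but the results on arbitrary
solutions are weaker. They concern the quantities
\begin{align*}
\mathcal I(t)&=\int_t^{\frac{t+T_*}2}\!\int_{B(x_0,T_*-t')}
\big(|\nabla u|^2+|\partial_tu|^2\big)(x,t')\dd x\dd t',\\
\mathcal E(t)&=\frac{T_*-t}2\int_{B(x_0,T_*-t)}\!
\Big(|\nabla u|^2-\Big(\frac{x-x_0}{T_*-t}\cdot\nabla u\Big)^2
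+|\partial_tu|^2-\frac{|u|^{p+1}}{p+1}\Big)\dd x .
\end{align*}
At a non-characteristic point, Killip, Stovall and Vi\c san \cite{KSV} proved
that $\mathcal I$ is bounded, and Hamza and Zaag \cite{HZ1} proved that it
tends to zero. The main theorem of their later paper \cite{HZ2} states that
both $\mathcal I(t)$ and $\mathcal E(t)$ are bounded above by
$K_q|\log(T_*-t)|^{-q}$, for every $q>0$. Its proof starts from the estimates
of \cite{HZ1}. It then builds several weighted functionals in similarity
variables, and gains a factor $|\log(T_*-t)|^{1/18}$ at each step of an
induction. More recently, Kaabi \cite{Ka} reached the ODE rate, under the
extra assumption that the solution stays close to a family of explicit
profiles.

\medskip

Our aim is to give a direct proof of the theorem of \cite{HZ2}. We obtain it in
the following stronger form.

\begin{theo}\label{t0}
\textbf{(Power bound near a non-characteristic point).}
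Assume \eqref{range}. Let $u$ be a blow-up solution of \eqref{gen} and let
$x_0$ be a non-characteristic point. There exist $\e>0$ and $K>0$ such that,
for all $t\in[0,T_*)$,
\begin{equation}\label{main}
(T_*-t)\int_{B(x_0,T_*-t)}
\big(|\nabla u|^2+|\partial_tu|^2+|u|^{p+1}\big)\dd x\le K(T_*-t)^{\e}.
\end{equation}
Moreover, for every $q>0$ there is $K_q$ such that, for all $t\in[0,T_*)$,
\begin{equation}\label{logs}
|\log(T_*-t)|^q\,\mathcal I(t)\le K_q
\qquad\text{and}\qquad
|\log(T_*-t)|^q\,|\mathcal E(t)|\le K_q .
\end{equation}
\end{theo}

The $L^2$ estimate of \cite{HZ2} follows, again with a power in place of the
logarithm.

\begin{coro}\label{c0}
In the setting of Theorem \ref{t0}, we have for all $t\in[0,T_*)$,
\[
(T_*-t)^{-\frac{(p-1)N}{p+3}}\int_{B(x_0,T_*-t)}u^2\dd x
\le K(T_*-t)^{\frac{2\e}{p+1}}.
\]
\end{coro}

\begin{nb}
The exponent $\e$ depends only on $N$, $p$ and $\delta$. The constant $K$ also
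depends on $T_*$ and on the norm of $(u_0,u_1)$ in
$H^1\times L^2(B(x_0,T_*/\delta))$. The ODE rate would correspond to
$\e=N-1-\frac4{p-1}$, a value which we do not claim.
\end{nb}

\begin{nb}
In \cite{HZ2}, the estimate on $\mathcal E$ is read off from the decay of a
Lyapunov functional $F_0$. These two quantities differ in their kinetic term
and in the coefficient of $|u|^{p+1}$. We treat both. The bounds on
$\mathcal I$ and $F_0$ need only Section \ref{sec2} (see Remark \ref{remF}).
Section \ref{sec3} is there to bound each term of $\mathcal E$ separately, at
every time.
\end{nb}

\subsection{Strategy of the proof}

Given $T_0\in(0,T_*]$, we move the vertex $(x_0,T_0)$ to the origin and reverse
time:
\begin{equation}\label{defv}
v(x,\tau)=u(x_0+x,T_0-\tau).
\end{equation}
Then $v$ solves the same equation in $\{\delta|x|<\tau\le T_0\}$. We write
$\partial v=(v_\tau,\nabla v)$ and
\[
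D=|\partial v|^2+|v|^{p+1},\qquad c=\frac12-\frac1{p+1},\qquad
\kappa=N+1-\frac1c=N-1-\frac4{p-1}.
\]
Condition \eqref{range} says exactly that $0<\kappa<1$.

The Lyapunov functionals of \cite{KSV,HZ1} come from the dilation field
$\tau\partial_\tau+x\cdot\nabla$ on the light cone. As observed in \cite{HZ1},
the dissipation contains $\int|v|^{p+1}$ when $p>p_c$. However, it contains no
derivative of $v$ inside the cone. Our main idea is to use instead
\[
Y=\tau\partial_\tau+\delta^2x\cdot\nabla
\]
on the wider cone given by \eqref{cone}. This change has two effects. First,
the dissipation now controls the whole of $D$. Second, $Y$ is timelike and
normal to the boundary of the wider cone, so that a cut-off placed there
produces a term of the right sign. Since the first property is strict, it
survives multiplication by $\tau^{-\e}$. A single integration then gives the
following estimate.

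\begin{pro}\label{P1}
There exist $\e\in(0,\kappa)$ and $z_1\in(1,1/\delta)$, depending only on $N$,
$p$ and $\delta$, such that for $T_0=T_*$,
\[
\int_0^{T_*}\tau^{-\e}\int_{|x|<z_1\tau}D\dd x\dd\tau\le K.
\]
\end{pro}

The bound on $\mathcal I$ is an immediate consequence. To remove the time
average, we prove an interior estimate, in which $B_r=B(0,r)$ and
$Q_r=B_r\times(-r,r)$.

\begin{pro}\label{P2}
There is $C=C(N,p)$ such that every solution $v$ defined in a neighborhood of
$\overline{Q_4}$ satisfies
\[
\int_{B_1}D(x,0)\dd x\le C\Big(1+\iint_{Q_4}D\Big).
\]
\end{pro}

Here the key fact is that the flux of null momentum through a null hyperplane
is a square, whatever the sign of the nonlinearity.

Several of the tools are classical. The multiplier method goes back to Morawetz
\cite{Mo}, and the combination of the energy with the multiplier $v$ to Levine
\cite{Le}. A weighted combination of this kind is also the starting point of
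\cite{HZ2}. Tilting a vector field to make it timelike on a null surface is in
the spirit of the red-shift multiplier of Dafermos and Rodnianski \cite{DR}. We
absorb lower order terms with high powers of cut-off functions, as in Mitidieri
and Pohozaev \cite{MP}. The sign of the null flux is the null energy condition
of general relativity (see \cite{HE}).

\medskip

The proof of Theorem \ref{t0} takes for granted only the standard Cauchy theory
for $p<p_S$ (see for instance \cite[Section 2]{KSV}), in the following form.
\begin{itemize}
\item[(CT)] Data of norm at most $m$ in $H^1(\R^N)\times L^2(\R^N)$ give a
solution which is continuous in that space, and of norm at most $Cm$, for
$|t|\le t_1(m)$. One can take $t_1(m)=1$ for small $m$. Solutions are unique in
light cones, and they obey the local conservation laws of energy and momentum
(recalled in \eqref{laws} below).
\end{itemize}

In the computations, we set $z=|x|/\tau$, $v_r=\frac x{|x|}\cdot\nabla v$,
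$|\nabla_\theta v|^2=|\nabla v|^2-v_r^2$ and
\[
\langle f,g\rangle=f_\tau g_\tau-\nabla f\cdot\nabla g,\qquad
\ell=-\frac12\langle v,v\rangle-\frac{|v|^{p+1}}{p+1},\qquad
R=\langle v,v\rangle+|v|^{p+1}.
\]
Note that
\begin{equation}\label{lR}
\ell+\frac12R=c|v|^{p+1},\qquad
\ell+\frac1{p+1}R=c\big(|\nabla v|^2-v_\tau^2\big).
\end{equation}
Since $|v||\partial v|\le D^{1-c}$, Young's inequality gives, for $W\ge0$ and
$\lambda,\eta>0$,
\begin{equation}\label{young}
\lambda^{-1}W^{1-c}|v||\partial v|\le\eta WD+C_\eta\lambda^{-1/c}.
\end{equation}
Constants denoted by $C$ depend on $N$ and $p$, and on $\delta$ outside Section
\ref{sec3}. Those denoted by $K$ may also depend on $T_*$ and on the norm of
the data.

\medskip

Propositions \ref{P1} and \ref{P2} are proved in Sections \ref{sec2} and
\ref{sec3}. We combine them in Section \ref{sec4}. Section \ref{sec5} contains
the verification of the multiplier identity.

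\section{A weighted bound on the space-time integral of $D$}\label{sec2}

We proceed in three steps.
\begin{itemize}
\item We first state the multiplier identity used throughout the paper.
\item We then choose the multiplier and check two signs.
\item We finally integrate in time and obtain Proposition \ref{P1}.
\end{itemize}

\subsection{A classical energy identity}

Let $Y=Y^0\partial_\tau+Y'\cdot\nabla$ be a vector field of one of two types:
\begin{itemize}
\item[(a)] $Y$ has constant coefficients, and then we put $A=0$;
\item[(b)] $Y=\tau\partial_\tau+b\,x\cdot\nabla$ with $b\in\R$, and then we put
$A=v_\tau^2-b|\nabla v|^2+(1+Nb)\ell$.
\end{itemize}
Multiplying the equation by $\chi Yv+\zeta v$ gives the following (see Section
\ref{sec5}).

\begin{lem}\label{Lid}
Let $\chi$ and $\zeta$ be Lipschitz functions on $\R^N\times[\tau_1,\tau_2]$,
supported in a compact subset of the domain of $v$. Then
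\begin{equation}\label{defG}
G(\tau)=\int\Big(\chi\,\big(v_\tau Yv+Y^0\ell\big)+\zeta vv_\tau\Big)\dd x
\end{equation}
is absolutely continuous on $[\tau_1,\tau_2]$, and
\begin{equation}\label{id}
G'(\tau)=\int\Big(\chi A+(Yv)\langle\chi,v\rangle+\ell\,Y\chi
+\zeta R+v\langle\zeta,v\rangle\Big)\dd x .
\end{equation}
\end{lem}

\subsection{A new functional}

We take $Y$ of type (b) with $b=\delta^2$, and
\[
\chi=\tau^{-\e}\phi(z),\qquad
\zeta=\tau^{-\e}\Big(a\phi(z)+\frac{1-b}{p+1}\psi(z)\Big),\qquad
\psi(z)=-z\phi'(z).
\]
The numbers $a$, $\e$ and the cut-off $\phi$, supported in $[0,1/\delta)$, are
chosen below. We have $Yv=\tau(v_\tau+bzv_r)$ and
\[
\langle\chi,v\rangle
=\tau^{-1-\e}\big(\psi\,(v_\tau+z^{-1}v_r)-\e\phi v_\tau\big),\qquad
Y\chi=\tau^{-\e}\big((1-b)\psi-\e\phi\big).
\]
By the second relation in \eqref{lR}, identity \eqref{id} becomes
\begin{equation}\label{Gp}
G'(\tau)=\tau^{-\e}\int(\phi P_1+\psi P_2)\dd x
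+\int v\langle\zeta,v\rangle\dd x,
\end{equation}
where
\begin{align*}
P_1&=A+aR-\e\big(v_\tau(v_\tau+bzv_r)+\ell\big),\\
P_2&=(v_\tau+bzv_r)(v_\tau+z^{-1}v_r)+c(1-b)\big(|\nabla v|^2-v_\tau^2\big).
\end{align*}

\begin{lem}\label{Lsign}
There exist $a\in\R$, $\e\in(0,\kappa)$, $\nu>0$ and $z_1\in(1,1/\delta)$,
depending only on $N$, $p$ and $\delta$, such that
\[
P_1\ge2\nu D\quad\text{for }z\le1/\delta,
\qquad\qquad P_2\ge0\quad\text{for }z_1\le z\le1/\delta.
\]
\end{lem}

\begin{proof}
Since $p>p_c$, we have $c(N+1)>1$, hence $c(1+Nb)>cb(1+N)>b$. We may therefore
pick $h$ with
\[
b<h<\min\big(1,\,c(1+Nb)\big).
\]
With $a=\frac{1+Nb}2-h$, the first relation in \eqref{lR} gives
\[
A+aR=(1-h)v_\tau^2+(h-b)|\nabla v|^2+\big(c(1+Nb)-h\big)|v|^{p+1},
\]
and the three coefficients are positive. For $z\le1/\delta$ we have $bz\le1$,
so the remaining term of $P_1$ is at most $\e D$ in absolute value. The first
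claim follows for small $\e$.

Next, $P_2$ is a quadratic form in $(v_\tau,v_r,|\nabla_\theta v|)$ which
depends continuously on $z$. At $z=1/\delta$, it equals
\[
(1-c)(v_\tau+\delta v_r)^2+c(\delta v_\tau+v_r)^2
+c(1-\delta^2)|\nabla_\theta v|^2 .
\]
This form is positive definite, because $0<c<1$ and $\delta<1$. Hence so is
$P_2$ for $z$ close to $1/\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

Let $\phi_0$ be smooth and nonincreasing, equal to $1$ on $[0,z_1]$ and
supported in $[0,1/\delta)$. Put $\phi=\phi_0^{2/c}$. Then $\psi\ge0$, and
$\psi$ vanishes for $z\le z_1$, so that $\psi P_2\ge0$ everywhere. Moreover,
\[
\phi+|\phi'|+|\phi''|\le C\phi^{1-c},\qquad\text{whence}\qquad
|\partial\zeta|\le C\tau^{-1-\e}\phi^{1-c}.
\]
We apply \eqref{young} with $\lambda=\tau$ and $W=\phi$ to the last term of
\eqref{Gp}. Since $\int_{|x|<\tau/\delta}\tau^{-1/c}\dd x=C\tau^{\kappa-1}$,
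Lemma \ref{Lsign} yields
\begin{equation}\label{Gineq}
G'(\tau)\ge\nu\tau^{-\e}\int_{|x|<z_1\tau}D\dd x-C\tau^{\kappa-\e-1}.
\end{equation}
From \eqref{defG} and \eqref{young} with $W=1$, we also have
\begin{equation}\label{Gsize}
|G(\tau)|\le C\tau^{1-\e}\int_{|x|<\tau/\delta}D\dd x+C\tau^{\kappa-\e}.
\end{equation}

Take first $T_0<T_*$. By \eqref{cone}, the closed cone
$\{\delta|x|\le\tau\le T_0\}$ is a compact subset of the domain of $v$. The
integral in \eqref{Gsize} is thus bounded, and $G(\tau)\to0$ as $\tau\to0$,
because $\e<\kappa<1$. The time $\tau=T_0$ is the initial time for $u$, so
\eqref{Gsize} and the Sobolev embedding give $G(T_0)\le K$, uniformly in $T_0$.
Integrating \eqref{Gineq} over $(0,T_0)$ and returning to $u$, we find
\[
\int_0^{T_0}(T_0-t)^{-\e}\int_{|x-x_0|<z_1(T_0-t)}
\big(|\partial_tu|^2+|\nabla u|^2+|u|^{p+1}\big)\dd x\dd t\le K .
\]
We conclude by letting $T_0\to T_*$, with Fatou's lemma. \qed

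\begin{nb}\label{remF}
Let $T_0=T_*$, $s=-\log\tau$ and $w(y,s)=\tau^{\frac2{p-1}}v(\tau y,\tau)$. The
functional used in \cite{HZ1,HZ2} is
\begin{multline*}
F_0(s)=e^{-\kappa s}\int_{B_1}\Big(\frac12\big(w_s^2+|\nabla w|^2
-(y\cdot\nabla w)^2\big)-\frac{|w|^{p+1}}{p+1}\\
+\Big(\frac{p+1}{(p-1)^2}+\frac{\kappa N}4\Big)w^2
-\frac\kappa2ww_s\Big)\dd y .
\end{multline*}
It is nonnegative and nonincreasing by \cite[Proposition 1.2]{HZ1}. Since
$\tau^{-2}v^2\le|v|^{p+1}+\tau^{-1/c}$, it is at most
$C\tau\int_{B_\tau}D\dd x+C\tau^\kappa$. Proposition \ref{P1} therefore gives
\[
0\le F_0(s)\le\int_{s-1}^sF_0\le Ke^{-\e s}\qquad\text{for }s\ge1-\log T_*.
\]
This contains the conclusion $s^qF_0(s)\to0$ of the induction in \cite{HZ2}. We
do not use this remark in what follows.
\end{nb}

\section{A bound on the energy norm at a fixed time}\label{sec3}

We now turn to Proposition \ref{P2}, again in three steps.
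\begin{itemize}
\item Using a null vector field, we get a fixed-time bound on a small ball.
\item Using $\partial_\tau$, we estimate $D$ in a slab of variable thickness.
\item We adapt the thickness to the solution and add up the local bounds.
\end{itemize}
The equation is invariant under translations and under the scaling
$v_\lambda(x,\tau)=\lambda^{\frac2{p-1}}v(\lambda x,\lambda\tau)$. If
$D_\lambda$ denotes the density associated with $v_\lambda$, then
\begin{equation}\label{scal}
\iint_{Q_r}D_\lambda=\lambda^{-\kappa}\iint_{Q_{\lambda r}}D,\qquad
\int_{B_r}D_\lambda(x,0)\dd x
=\lambda^{1-\kappa}\int_{B_{\lambda r}}D(x,0)\dd x .
\end{equation}

\subsection{An estimate along null hyperplanes}

\begin{lem}\label{Lnull}
For every $M>0$, there is $\lambda=\lambda(M,N,p)\in(0,\frac12)$ with the
following property. If $v$ is a solution defined near $\overline{Q_1}$ and
$\iint_{Q_1}D\le M$, then
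\[
\int_{B_{\lambda/2}}D(x,0)\dd x\le\lambda^{\kappa-1}.
\]
\end{lem}

\begin{proof}
Let $0<r\le\frac12$, and let $\omega\in\R^N$ be a unit vector. We use Lemma
\ref{Lid} with
\[
Y=\partial_\tau+\omega\cdot\nabla,\qquad
\chi=\chi_0\,g(\tau-\omega\cdot x),\qquad\zeta=0 .
\]
Here $\chi_0\in C_c^\infty(Q_1)$ is nonnegative and equal to $1$ on $Q_{1/2}$,
and $g(s)=\max(-2r,\min(s,2r))$. We have $Yg=0$ and $\langle g,v\rangle=g'\,Yv$.
Since $G$ vanishes at $\tau=\pm1$, integrating \eqref{id} gives
\[
\iint\chi_0\,g'\,(Yv)^2
=-\iint g\,\big((Yv)\langle\chi_0,v\rangle+\ell\,Y\chi_0\big)\le CMr .
\]
Now $g'\ge0$, and $\chi_0g'=1$ on $Q_r$. Summing over
$\omega=\pm e_1,\dots,\pm e_N$, we obtain
\begin{equation}\label{morrey}
\iint_{Q_r}|\partial v|^2\le CMr,\qquad\text{that is,}\qquad
\|(\partial v)(r\,\cdot)\|_{L^2(Q_1)}\le C\sqrt M\,r^{-\frac N2}.
\end{equation}
Differentiating $v(r\,\cdot)$ with respect to $r$, and using H\"older's
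inequality at $r=\frac12$, we deduce
\[
\|v(\lambda\,\cdot)\|_{L^2(Q_1)}
\le CM^{\frac1{p+1}}+C\sqrt M\int_\lambda^{1/2}r^{-\frac N2}\dd r .
\]
As $\frac2{p-1}+1-\frac N2=\frac{1-\kappa}2$, the last two estimates give
\[
\|v_\lambda\|_{H^1(Q_1)}\le C(M)\,\lambda^{\frac{1-\kappa}2}|\log\lambda|,
\]
which tends to $0$ with $\lambda$.

There is a time $\tau_1\in(-\frac14,\frac14)$ at which the norm of
$(v_\lambda,\partial_\tau v_\lambda)$ in $H^1\times L^2(B_1)$ is at most
$2\|v_\lambda\|_{H^1(Q_1)}$. Extend these data to $\R^N$ and apply (CT). The
resulting solution agrees with $v_\lambda$ on $B_{1/2}$ at time $0$. By the
Sobolev embedding, $\int_{B_{1/2}}D_\lambda(x,0)\dd x\le1$ once $\lambda$ is
small in terms of $M$. By \eqref{scal}, this is the claim.
\end{proof}

\subsection{An estimate in a slab of variable thickness}

\begin{lem}\label{Lslab}
Let $v$ be a solution defined near $\overline{Q_4}$, and let
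$\rho:\R^N\to(0,1]$ be $\theta$-Lipschitz, with $\theta=c/4$. Then
\[
\int_{B_3}\int_{|\tau|<\rho(x)}\frac D\rho\dd\tau\dd x
\le C\iint_{Q_4}D+C\int_{B_4}\rho^{-1/c}\dd x .
\]
\end{lem}

\begin{proof}
Let $\chi_0$ and $\varphi$ be the powers $1/c$ of two smooth cut-offs with
values in $[0,1]$. We take $\chi_0=1$ on $Q_3$ and $\varphi=1$ on $[-1,1]$, with
supports in $Q_4$ and $[-2,2]$ respectively. Put $s=\tau/\rho(x)$,
$\Phi(s)=\int_0^s\varphi$ and $W=\chi_0\,\varphi(s)$. We use Lemma \ref{Lid}
with
\[
Y=\partial_\tau,\qquad\chi=\chi_0\,\Phi(s),\qquad
\zeta=\frac{1-c}2\,\frac W\rho .
\]
Since $\Phi$ is bounded, the terms where $\chi$ is differentiated through
$\chi_0$ are $O(D)$. Integrating \eqref{id} over $[-4,4]$, we thus get
\begin{equation}\label{slab}
\iint\frac W\rho\Big(v_\tau^2+s\,v_\tau\nabla\rho\cdot\nabla v+\ell
+\frac{1-c}2R\Big)
\le C\iint_{Q_4}D+\iint|v||\partial v||\partial\zeta| .
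\end{equation}
By \eqref{lR}, and since $|s|\le2$ where $W\ne0$, the bracket equals
\[
\Big(1-\frac c2\Big)v_\tau^2+\frac c2\big(|\nabla v|^2+|v|^{p+1}\big)
+s\,v_\tau\nabla\rho\cdot\nabla v\ \ge\ \Big(\frac c2-\theta\Big)D=\frac c4D .
\]
On the other hand, $|\partial\zeta|\le C\rho^{-2}W^{1-c}$, and $\zeta$ is
supported in $\{x\in B_4,\ |\tau|\le2\rho(x)\}$. By \eqref{young} with
$\lambda=\rho$, the last term of \eqref{slab} is at most
\[
\frac c8\iint\frac W\rho D+C\int_{B_4}\rho^{-1/c}\dd x .
\]
The lemma follows, because $W=1$ for $x\in B_3$ and $|\tau|<\rho(x)$.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}

Let $M$ be a large number, fixed below. Given $x\in B_2$ and
$r\in\{1,\frac12,\frac14,\dots\}$, we call the pair $(x,r)$ \emph{heavy} if
\[
\iint_{(x,0)+Q_r}D>Mr^\kappa .
\]
The left-hand side is at most $2r\sup_{|\tau|\le1}\int_{B_3}D\dd x$, and
$\kappa<1$. Hence the radii of heavy pairs are bounded from below.

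We go through these radii in increasing order. For each of them, we select
heavy pairs $(x_j,r_j)$ for as long as the balls $B(x_j,2r_j/\theta)$ can be
kept disjoint. This gives a finite family, possibly empty. Define
\[
\rho(x)=\min\Big(1,\ \min_j\,\max\big(r_j,\theta|x-x_j|\big)\Big),\qquad
S=\sum_jr_j^{\kappa-1}.
\]
The function $\rho$ is $\theta$-Lipschitz and has three properties.
\begin{itemize}
\item[(i)] $\rho=r_j$ on $B(x_j,r_j)$. Indeed, on this ball
$\theta|x-x_i|\ge(2-\theta)r_j\ge r_j$ for $i\ne j$.
\item[(ii)] If $(x,r)$ is heavy, then $\rho(x)\le4r$. Indeed, by construction
there is $j$ with $r_j\le r$ and $|x-x_j|\le4r/\theta$.
\item[(iii)] $\int_{B_4}\rho^{-1/c}\dd x\le C(1+S)$. Indeed,
$N-\frac1c=\kappa-1<0$, so the integral of $\max(r_j,\theta|x-x_j|)^{-1/c}$
over $\R^N$ equals $Cr_j^{\kappa-1}$.
\end{itemize}
By (i), Lemma \ref{Lslab} and (iii),
\[
MS\le\sum_j\frac1{r_j}\iint_{(x_j,0)+Q_{r_j}}D
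\le C_0\Big(1+S+\iint_{Q_4}D\Big),
\]
where $C_0$ depends only on $N$ and $p$. We fix $M=2C_0$, and we find
\begin{equation}\label{S}
S\le1+\iint_{Q_4}D .
\end{equation}

For $x\in B_2$, let $r$ be the dyadic number with $\rho(x)/8\le r<\rho(x)/4$.
By (ii), the pair $(x,r)$ is not heavy. Lemma \ref{Lnull} and \eqref{scal} then
give, with $\lambda=\lambda(M,N,p)$,
\[
\int_{B(x,\lambda\rho(x)/16)}D(y,0)\dd y\le C\rho(x)^{\kappa-1}.
\]
Multiply by $\rho(x)^{-N}$ and integrate over $x\in B_2$. If $y\in B_1$ and
$|x-y|<\lambda\rho(y)/32$, then $x\in B_2$ and
$\rho(y)/2\le\rho(x)\le2\rho(y)$, so that $y\in B(x,\lambda\rho(x)/16)$.
Fubini's theorem therefore yields
\[
\int_{B_1}D(y,0)\dd y\le C\int_{B_2}\rho^{\kappa-1-N}\dd x
=C\int_{B_2}\rho^{-1/c}\dd x .
\]
We conclude with (iii) and \eqref{S}. \qed

\section{Proof of Theorem \ref{t0}}\label{sec4}

We take $T_0=T_*$ in \eqref{defv}, and $\e$, $z_1$ as in Proposition \ref{P1}.

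\medskip

\noindent\emph{Proof of \eqref{main}.} By (CT), the estimate holds on an
interval $0\le t\le t_1$, where $t_1\in(0,T_*)$ depends only on $T_*$, $N$, $p$,
$\delta$ and the norm of the data. Fix $\sigma>0$ so small that
\[
4\sigma T_*<t_1\qquad\text{and}\qquad1+4\sigma<z_1(1-4\sigma).
\]
Let $0<\tau_1\le T_*-t_1$, $|x_1|\le\tau_1$ and $\lambda=\sigma\tau_1$. The
closure of $(x_1,\tau_1)+Q_{4\lambda}$ lies in
$\{|x|<z_1\tau,\ \tau<\min(2\tau_1,T_*)\}$. Proposition \ref{P2}, rescaled by
\eqref{scal}, and Proposition \ref{P1} give
\[
\lambda\int_{B(x_1,\lambda)}D(x,\tau_1)\dd x
\le C\Big(\lambda^\kappa+\iint_{(x_1,\tau_1)+Q_{4\lambda}}D\Big)
\le K\tau_1^\e .
\]
Since $B_{\tau_1}$ is covered by $C\sigma^{-N}$ such balls, we obtain
\eqref{main}.

\medskip

\noindent\emph{Proof of \eqref{logs}.} Put $\tau=T_*-t$. Proposition \ref{P1}
gives $\mathcal I(t)\le K\tau^\e$. The integrand of $\mathcal E(t)$ is at most
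$D$ in absolute value, so \eqref{main} gives $|\mathcal E(t)|\le K\tau^\e$.
Finally, $\tau^\e|\log\tau|^q$ is bounded on $(0,T_*]$. \qed

\medskip

\noindent\emph{Proof of Corollary \ref{c0}.} By H\"older's inequality and
\eqref{main},
\[
\int_{B(x_0,\tau)}u^2\dd x
\le K\tau^{\frac{2(\e-1)}{p+1}+\frac{N(p-1)}{p+1}} .
\]
It remains to note that
\[
\frac{N(p-1)-2}{p+1}-\frac{N(p-1)}{p+3}
=\frac{2(p-1)\kappa}{(p+1)(p+3)}>0. \tag*{\qed}
\]

\section{Some elementary identities}\label{sec5}

We close the paper with the proof of Lemma \ref{Lid}. The local conservation
laws of energy and momentum, which correspond to the multipliers $v_\tau$ and
$\partial_jv$, read
\begin{equation}\label{laws}
\partial_\tau\big(v_\tau^2+\ell\big)=\dv(v_\tau\nabla v),\qquad
\partial_\tau\big(v_\tau\partial_jv\big)
=\dv\big(\partial_jv\,\nabla v-\ell e_j\big),
\end{equation}
in the sense of distributions. Multiply the first by $Y^0$ and the second by
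the $j$-th component of $Y'$, and add. For both types of vector fields, this
gives
\begin{equation}\label{e1}
\partial_\tau\big(v_\tau Yv+Y^0\ell\big)=\dv\big((Yv)\nabla v-\ell Y'\big)+A .
\end{equation}
Indeed, in case (b), moving $\tau$ inside the derivative produces
$v_\tau^2+\ell$, and moving $bx_j$ inside produces $b(N\ell-|\nabla v|^2)$.
Next, multiplying the equation by $v$ gives
\begin{equation}\label{e2}
\partial_\tau(vv_\tau)=\dv(v\nabla v)+R .
\end{equation}
All the densities, fluxes and source terms in \eqref{e1} and \eqref{e2} are
continuous in time with values in $L^1_{loc}$. We may therefore test
\eqref{e1} against $\chi$ and \eqref{e2} against $\zeta$. The sum of the two
resulting identities is \eqref{id}. \qed

\end{document}
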